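\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\V{{\mathcal V}}
\def\vp{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\allowdisplaybreaks

\title[Stable Fourier phase retrieval on $L_2(\R)$]{Stable Fourier phase retrieval on all of $L_2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 42A38, 42C15, 47A68, 94A12}

\begin{abstract}
Stable phase retrieval is known to be possible for certain infinite dimensional subspaces of $L_2$. We prove that it is possible for all of $L_2(\R)$, using only the operations of Fourier optics. There are finitely many unitary operators $A_l$, each made of Fourier transforms and three smooth phase masks, such that
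$$\min_{|\lambda|=1}\|f-\lambda g\|\leq C\max_l\big\||A_lf|-|A_lg|\big\|\qquad\textrm{for all }f,g\in L_2(\R).$$
Three masks is optimal: with two masks in series, no finite number of diffraction patterns is stable. For objects supported in $[0,1]$, one pattern and two explicit masks are enough.

We also prove that a fixed number of masks can implement any invertible measurement. There is an absolute constant $N$ such that every invertible operator on $L_2(\R)$ is exactly a product of $N$ multiplication operators and $N$ convolution operators.
\end{abstract}

\maketitle

\section{Introduction}

Phase retrieval asks us to determine a vector $f$ from the moduli of linear measurements. These moduli do not change when $f$ is multiplied by a unimodular scalar, so errors are measured by $d(f,g)=\min_{|\lambda|=1}\|f-\lambda g\|$. All spaces in this paper are complex. We say that bounded operators $A_1,\dots,A_L$ on $L_2(\R)$ {\em do $C$-stable phase retrieval} on a subspace $Y$ if
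$$d(f,g)\leq C\Big(\frac1L\sum_{l=1}^L\big\||A_lf|-|A_lg|\big\|^2\Big)^{1/2}\qquad\textrm{for all }f,g\in Y.$$

The first results in infinite dimensions were negative. Phase retrieval is unstable for every frame \cite{CCD} and every continuous frame \cite{AG} of an infinite dimensional Hilbert space. One can always find unit vectors $u,v$ whose measurements are almost disjointly supported, and then $u+v$ and $u-v$ are almost indistinguishable. For the Gabor transform this led to weaker notions of stability, in which one allows several phases or lets the constant depend on the signal \cite{ADGY}\cite{GR}.

Calderbank, Daubechies, Freeman, and Freeman \cite{CDFF} discovered that this obstruction can be avoided. They used independent random variables to build infinite dimensional subspaces of $L_2(\R)$ on which $|f|$ determines $f$ stably. Complex examples and a general theory followed in \cite{CPT}\cite{FOPT}, and real spans of independent random variables were characterized in \cite{ADRT}. Operator valued measurements and measurements of pure quantum states are studied in \cite{NPSY}\cite{LOPT}. An isometry onto a complex subspace of this kind is a stable measurement of the whole Hilbert space. It is an abstract operator, however, and this leaves the question of whether the measurements which motivate the subject can be stable in infinite dimensions.

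We answer this question for coded diffraction. Let $Ff(\xi)=\int f(t)e^{-2\pi it\xi}dt$. A {\em mask} is a function in $L_\infty(\R)$, regarded as a multiplication operator. A {\em cascade of depth $k$} is an operator
$$A=Fm_kFm_{k-1}\cdots Fm_1F^j,\qquad j\in\{0,1\},$$
where $m_1,\dots,m_k$ are masks, and $|Af|$ is its {\em diffraction pattern}. This models a wave which passes through $k$ plates, each placed in the Fourier plane of the one before. In $\C^n$, patterns of depth one were analyzed in \cite{CLS}\cite{GKK}, and the optimal number of random masks for PhaseLift was found in \cite{HL}. That number grows with $n$. For masks in series see \cite{HBGUD} and its references. On $L_2(\R)$, three patterns of depth one can determine every function \cite{JR}, but that is a uniqueness theorem without a stability bound. Our first theorem gives Lipschitz stability, with no assumption on the signal.

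\begin{thm}\label{T:three}
There are smooth functions $m,\mu$ on $\R$ with $|m|=|\mu|=1$ such that the unitary operators
$$A_l=F\mu Fm Fe^{i\pi lt^2},\qquad 1\leq l\leq 10^5,$$
do $160$-stable phase retrieval on $L_2(\R)$.
\end{thm}

Thus two fixed phase plates are used throughout, and only the power of a lens changes from one pattern to the next. We have not tried to optimize the two numerical constants. The depth, on the other hand, cannot be lowered, even with absorbing and discontinuous masks.

\begin{thm}\label{T:two}
No finite family of cascades of depth at most two does stable phase retrieval on $L_2(\R)$.
\end{thm}

If the object is known to have bounded support then much less is needed.

\begin{thm}\label{T:support}
There is a cascade of depth two, whose masks are given by \eqref{E:masks}, which by itself does stable phase retrieval on $L_2([0,1])$.
\end{thm}

These results suggest asking which operators are cascades. Write $K_\mu=F^{-1}\mu F$ for the convolution operator with multiplier $\mu\in L_\infty(\R)$. As $F^2$ is the reflection $t\mapsto-t$, every product of masks and convolution operators is a cascade up to a final reflection, which has no effect on phase retrieval. A generic $n\times n$ matrix is a product of $2n-1$ diagonal and circulant matrices \cite{HP}, and counting parameters shows that order $n$ factors are needed. Long cascades are used in optics to approximate unitary transformations of finitely many modes \cite{M}. In infinite dimensions the number of factors turns out to be bounded.

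\begin{thm}\label{T:factor}
There is an absolute constant $N$ such that every invertible operator $T$ on $L_2(\R)$ can be written as
$$T=m_1K_{\mu_1}m_2K_{\mu_2}\cdots m_NK_{\mu_N}\qquad\textrm{with }m_j,\mu_j\in L_\infty(\R).$$
\end{thm}

Every bounded operator is a sum of two invertible ones. Hence the bounded functions of position and of momentum generate all of $B(L_2(\R))$ as an algebra, without taking any closure. For phase retrieval, Theorem \ref{T:factor} lets us trade patterns for depth.

\begin{cor}\label{C:three}
There are three cascades which together do stable phase retrieval on $L_2(\R)$. A single cascade, of any depth, never does.
\end{cor}

The proofs are guided by the time-frequency plane. A mask can move wave packets in frequency by an amount which depends on their position, and a convolution can move them in position by an amount which depends on their frequency. Stability requires that every packet be carried into one fixed strip by some cascade, and this takes three moves. Once there, the packets are made to behave like independent random variables, as in \cite{CDFF}. Theorem \ref{T:factor} is an operator analogue of the theorems of Ab\'ert \cite{Ab} and Komj\'ath \cite{Ko} that every permutation of the plane is a composition of boundedly many horizontal and vertical slides. To pass from permutations to operators we use the classical fact that a contraction is induced by a Markov operator on Gaussian random variables \cite{J}.

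Our theorems concern an idealized experiment. The masks oscillate at unbounded rates, and the patterns are recorded with unlimited resolution. The second feature is unavoidable, since sampled or band-limited measurements fall under \cite{CCD}\cite{AG}. We also do not solve the finite dimensional problem, discussed in \cite{CDFF}, of constructing uniformly stable frames with $O(n)$ vectors deterministically.

Theorems \ref{T:three}, \ref{T:two}, \ref{T:support}, and \ref{T:factor} are proven in Sections \ref{S:2}, \ref{S:3}, \ref{S:4}, and \ref{S:5} respectively. We write $e_\nu(t)=e^{2\pi i\nu t}$ and use $\|\cdot\|$ for the $L_2$ norm and the operator norm.

\section{Stable phase retrieval with three masks}\label{S:2}

We begin with a standard reformulation of stability.

\begin{lem}\label{L:product}
Let $\|A_l\|\leq1$ for $1\leq l\leq L$ and let $c>0$. Suppose that
$$\frac1L\sum_{l=1}^L\big\|\re(A_lu\,\overline{A_lv})\big\|_{L_1}\geq c$$
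for all unit vectors $u,v\in Y$ with $\langle u,v\rangle\in\R$. Then $A_1,\dots,A_L$ do $(\sqrt2/c)$-stable phase retrieval on $Y$.
\end{lem}

\begin{proof}
Let $f,g\in Y$, and multiply $g$ by a unimodular scalar so that $\langle f,g\rangle\geq0$. For $u=f+g$ and $v=f-g$ we have that $\langle u,v\rangle$ is real, $\|v\|=d(f,g)$, and $\sqrt2\|u\|\geq\|f\|+\|g\|$. The function $\re(A_lu\,\overline{A_lv})=|A_lf|^2-|A_lg|^2$ has $L_1$ norm at most $(\|f\|+\|g\|)\||A_lf|-|A_lg|\|$. Now average over $l$ and use the hypothesis.
\end{proof}

Enumerate the intervals $[p,p+1)$ with $p\in\Z$ as $I_1,I_2,\dots$. Given positive integers $(d_k)_{k=1}^\infty$, let
$$\V_k=\operatorname{span}\{e_n1_{I_k}:n\in\Z,\ |n|\leq d_k\},$$
and let $\V$ be the set of finite sums of elements of the spaces $\V_k$. The role of the lenses is to bring any given vector close to $\V$.

\begin{lem}\label{L:lens}
Let $L\in\N$ and $U_l=Fe^{i\pi lt^2}$. We may choose $(d_k)$ so that
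$$\sum_{l=1}^L\operatorname{dist}(U_lf,\V)^2\leq2\|f\|^2\qquad\textrm{for all }f\in L_2(\R).$$
\end{lem}

\begin{proof}
Let $Q_k$ be the orthogonal projection onto $L_2(I_k)\ominus\V_k$. Then $Q=\sum Q_k$ is the projection onto $\V^\perp$. Let $Z=U_lU_{l'}^*$ with $l\neq l'$. This is convolution with a Fresnel kernel of constant modulus, so $1_{I_k}Z1_{I_j}$ is compact. We may therefore take $d_k$ so large that
$$\|Q_kZ1_{I_j}\|\leq4^{-k}L^{-1}\qquad\textrm{for all $j\leq k$ and all such $Z$.}$$
The family of these operators $Z$ is closed under adjoints. Hence $\|QZQ\|\leq\sum_k2k4^{-k}L^{-1}\leq L^{-1}$. The $L\times L$ operator matrix $(QU_lU_{l'}^*Q)$ thus has norm at most $2$. This matrix is $SS^*$ for the operator $Sf=(QU_lf)_{l=1}^L$.
\end{proof}

The next lemma is the main construction. It says that two masks can send a fixed part of every $u\in\V$ into $[0,1]$, where it has an almost Gaussian distribution. We use the Bessel expansion $e^{ia\cos\theta}=\sum_{n\in\Z}i^nJ_n(a)e^{in\theta}$.

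\begin{lem}\label{L:main}
Let $(d_k)$ be arbitrary and let $\vp>0$. There are smooth unimodular functions $m,\mu$ and a linear map $h:\V\to L_\infty([0,1])$ such that for $u\in\V$,
\begin{enumerate}
\item $\big\|1_{[0,1]}K_\mu(mu)-0.3\,hu\big\|\leq\vp\|u\|$,
\item $\big|\int_0^1e^{i\re hu(t)}dt-e^{-\|u\|^2/4}\big|\leq\vp$ whenever $\|u\|\leq1/\vp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\vp_k=2^{-k-2}\vp$ and $M_0=0$. At stage $k$ we choose $M_k>M_{k-1}+1$ and define $m$ on $I_k$, $\mu$ on $\Lambda_k=\{M_{k-1}\leq|\xi|<M_k\}$, and $h$ on $\V_k$. We will arrange that
\begin{enumerate}
\item[(a)] the left side of (1) is at most $4\vp_k\|u\|$ for $u\in\V_k$, whichever unimodular values $\mu$ takes outside $\Lambda_k$;
\item[(b)] the left side of (2) is at most $2(\vp_1+\dots+\vp_k)$ for $u\in\V_1+\dots+\V_k$ with $\|u\|\leq1/\vp$.
\end{enumerate}
These two statements imply the lemma. Suppose that the earlier stages are complete, and write $I_k=[p,p+1)$.

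{\em Sampling.} Let $S>2d_k$ be a large integer. For $-S\leq s<S$ and $u\in\V_k$ put
$$h_su(t)=S^{-1/2}u(t+p+s/S),\qquad0\leq t<1.$$
For each $t$, exactly $S$ of the points $t+p+s/S$ lie in $I_k$, and they are equally spaced. On $I_k$ the function $|u|^2$ is a trigonometric polynomial of degree less than $S$. Hence for every $t$,
$$\sum_s|h_su(t)|^2=\|u\|^2\qquad\textrm{and}\qquad|h_su(t)|^2\leq\frac{2d_k+1}{S}\|u\|^2.$$
As $|J_0(x)-e^{-x^2/4}|\leq x^4$ and $|J_0|\leq1$, we may take $S$ so large that
\begin{equation}\label{E:bessel}
\Big|\prod_sJ_0(|h_su(t)|)-e^{-\|u\|^2/4}\Big|\leq\vp_k\qquad\textrm{for all $t$ and all $u\in\V_k$ with }\|u\|\leq1/\vp.
\end{equation}
Next, $\sqrt SJ_1(S^{-1/2})J_0(S^{-1/2})^{2S-1}\to e^{-1/2}/2>0.3$ as $S\to\infty$. By the intermediate value theorem, for $S$ large there is $a>0$ with
$$J_1(a)J_0(a)^{2S-1}=0.3\,S^{-1/2}.$$
We now fix $S$ and $a$.

{\em The masks.} Let $(\gamma_n)_{n\in\Z^{2S}}$ be the Fourier coefficients of the function $\prod_se^{ia\cos\theta_s}$. If $n$ is the $s$th unit vector then $\gamma_n=0.3\,iS^{-1/2}$. Choose a finite set $D\subseteq\Z^{2S}$ which contains the unit vectors and satisfies $\sum_{n\notin D}|\gamma_n|\leq\vp_k$, and let $\Gamma=\sum_{n\in D}|\gamma_n|$. As $\V_k$ is finite dimensional, there is $R>0$ such that $w=K_{1_{[-R,R]}}u$ satisfies
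$$\|u-w\|\leq\vp_k\Gamma^{-1}\|u\|\qquad\textrm{for all }u\in\V_k.$$

Choose $N>M_{k-1}+R$. Then choose $N_{-S},\dots,N_{S-1}$ in this order, each sufficiently large in terms of everything before it. Write $\nu_n=N+\sum_sn_sN_s$. We may ensure that the intervals $\nu_n+[-R,R]$ with $n\in D$ are pairwise disjoint and miss $[-M_{k-1},M_{k-1}]$. We take $M_k$ large enough that they all lie in $\Lambda_k$. Define
\begin{align*}
m(t)&=e_N(t)\prod_se^{ia\cos(2\pi N_st)}&&\textrm{for }t\in I_k,\\
\mu(\xi)&=-ie^{2\pi i(\xi-N-N_s)(p+s/S)}&&\textrm{for }|\xi-N-N_s|\leq R,\\
\mu(\xi)&=e^{2\pi i\xi(p+2)}&&\textrm{for all other }\xi\in\Lambda_k,\\
hu&=\sum_se_{N+N_s}h_su&&\textrm{for }u\in\V_k.
\end{align*}

{\em Proof of} (a). Let $u\in\V_k$ be a unit vector. Then $mu$ is within $2\vp_k$ of $\sum_{n\in D}\gamma_ne_{\nu_n}w$. The Fourier transform of $e_{\nu_n}w$ is supported in $\nu_n+[-R,R]$. Thus if $n$ is the $s$th unit vector then
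$$\gamma_nK_\mu(e_{\nu_n}w)(t)=0.3\,S^{-1/2}e_{N+N_s}(t)\,w(t+p+s/S),$$
and for every other $n\in D$ we have $K_\mu(e_{\nu_n}w)(t)=(e_{\nu_n}w)(t+p+2)$. Replacing $w$ by $u$ in these expressions changes their sum, with the weights $\gamma_n$, by at most $\vp_k$. On $[0,1)$ the terms of the second kind then vanish, and those of the first kind add up to $0.3\,hu$. This gives (a) with $3\vp_k$ in place of $4\vp_k$.

We now modify $m$ and $\mu$ on sets of small measure so that they are smooth, unimodular, and equal to $1$ near the endpoints of $I_k$ and $\Lambda_k$. As $\V_k$ is finite dimensional, this can be done at a further cost of $\vp_k$.

{\em Proof of} (b). Let $u=u'+u''$ with $u'\in\V_1+\dots+\V_{k-1}$, $u''\in\V_k$, and $\|u\|\leq1/\vp$. For $-S-1\leq r<S$ put
$$\Psi_r(u)=\int_0^1e^{i\re hu'}\prod_{s\leq r}e^{i\re(e_{N+N_s}h_su'')}\prod_{s>r}J_0(|h_su''|)\,dt.$$
The quantity $\Psi_r$ does not involve $N_s$ for $s>r$. Expand the factor with $s=r$ in its Bessel series, which converges uniformly. The Riemann--Lebesgue lemma gives $\Psi_r(u)\to\Psi_{r-1}(u)$ as $N_r\to\infty$. The convergence is uniform in $u$, since $u$ ranges over a compact set and $\Psi_r$ has a Lipschitz constant which is independent of $N_r$. So when choosing $N_r$ we may also require that $|\Psi_r-\Psi_{r-1}|\leq\vp_k/(2S)$.

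The integral in (2) is $\Psi_{S-1}(u)$. By \eqref{E:bessel}, it is within $2\vp_k$ of
$$e^{-\|u''\|^2/4}\int_0^1e^{i\re hu'}dt.$$
As $\|u\|^2=\|u'\|^2+\|u''\|^2$, statement (b) follows from the previous stage.
\end{proof}

\begin{lem}\label{L:gauss}
There is $0<\vp_0\leq10^{-3}$ with the following property. Let $u,v$ be unit vectors with $\langle u,v\rangle\in\R$, and let $u',v'$ be vectors in the unit ball with $\|u-u'\|\leq0.01$ and $\|v-v'\|\leq0.01$. If $X,Y$ are complex random variables such that
$$\big|\E e^{i\re(\alpha X+\beta Y)}-e^{-\|\alpha u'+\beta v'\|^2/4}\big|\leq\vp_0\qquad\textrm{for }|\alpha|,|\beta|\leq\frac1{2\vp_0},$$
then $\E|\re(X\overline Y)|\geq0.42$.
\end{lem}

\begin{proof}
Let $x\mapsto G_x$ be a linear isometry onto a space of circular complex Gaussian variables, so that $\E e^{i\re G_x}=e^{-\|x\|^2/4}$. If $\rho=\langle u,v\rangle$ then $\re(G_u\overline{G_v})$ has the distribution of
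$$\rho|G|^2+\sqrt{1-\rho^2}\,\re(G\overline{G'}),$$
where $G,G'$ are independent and standard. Taking the mean shows that its $L_1$ norm is at least $|\rho|$. The symmetry $G'\mapsto-G'$ shows that it is also at least $\sqrt{1-\rho^2}\,\E|\re(G\overline{G'})|=\sqrt{1-\rho^2}/2$. Hence it is at least $5^{-1/2}$, and
$$\E|\re(G_{u'}\overline{G_{v'}})|\geq5^{-1/2}-0.02>0.427.$$

If the lemma were false, there would be counterexamples with $\vp_0\to0$ for which the Gram matrices of $(u',v')$ converge. By L\'evy's continuity theorem, $(X,Y)$ would converge in distribution to a Gaussian pair satisfying the last lower bound. This contradicts Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
Choose $(d_k)$ by Lemma \ref{L:lens} with $L=10^5$, and then $m,\mu,h$ by Lemma \ref{L:main} with $\vp=\vp_0$. Let $B=1_{[0,1]}K_\mu m$, which has norm at most $1$. As $A_l=F^2K_\mu mU_l$, the function $BU_lf$ is a restriction of the reflection of $A_lf$.

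Let $u_0,v_0$ be unit vectors with real inner product. By Lemma \ref{L:lens}, for at least $6\cdot10^4$ values of $l$ both $u=U_lu_0$ and $v=U_lv_0$ are at distance less than $0.01$ from $\V$. Fix such an $l$, and choose $u',v'\in\V$ in the unit ball within $0.01$ of $u,v$. By Lemma \ref{L:main}(2) and Lemma \ref{L:gauss},
$$\|\re(hu'\,\overline{hv'})\|_{L_1}\geq0.42.$$
By Lemma \ref{L:main}(1) we have $\|Bu-0.3\,hu'\|\leq0.011$ and $\|0.3\,hu'\|\leq1.001$, and the same bounds hold for $v$. Thus
$$\big\|\re(A_lu_0\,\overline{A_lv_0})\big\|_{L_1}\geq\big\|\re(Bu\,\overline{Bv})\big\|_{L_1}\geq0.09\cdot0.42-0.011\cdot2.001>0.015.$$
Lemma \ref{L:product} now applies with $c=0.6\cdot0.015=0.009$, and $\sqrt2/c<160$.
\end{proof}

\section{Instability with two masks}\label{S:3}

Inserting the mask $1$ shows that a cascade of smaller depth is, up to reflection, a cascade of depth two. Up to reflection, a cascade of depth two is either $K_\mu m$ or $K_\mu mF$. We first show that finitely many operators of the same one of these types always let some vector escape from a given window.

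\begin{lem}\label{L:escape}
Let $A_1,\dots,A_p$ be operators of the form $K_\mu m$, let $W\subseteq\R$ be a bounded measurable set, and let $\vp>0$. There is a unit vector $u$ with $\|1_WA_lu\|\leq\vp$ for all $l$. The same is true for operators of the form $K_\mu mF$.
\end{lem}

\begin{proof}
Consider one operator $A=K_\mu m$, scaled so that $|\mu|,|m|\leq1$. Fix $X\in\N$, and let $w_k=m1_{[k,k+1)}$ for $1\leq k\leq X$. For $T>0$, let $\kappa$ be the inverse Fourier transform of $\mu1_{[-2T,2T]}$. Then $\|\kappa\|^2\leq4T$. For $|\xi|\leq T$ we have
$$\big\|K_\mu(e_\xi w_k)-\kappa*(e_\xi w_k)\big\|\leq\big\|1_{\R\setminus[-T,T]}Fw_k\big\|,$$
and the right side tends to $0$ as $T\to\infty$. Plancherel's theorem in the variable $\xi$ gives for each $t$ that
$$\sum_{k=1}^X\int_\R|\kappa*(e_\xi w_k)(t)|^2d\xi=\sum_{k=1}^X\int_\R|\kappa(t-s)w_k(s)|^2ds\leq4T.$$
Integrating over $t\in W$, we obtain
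$$\limsup_{T\to\infty}\frac1X\sum_{k=1}^X\frac1{2T}\int_{-T}^T\big\|1_WA(e_\xi1_{[k,k+1)})\big\|^2d\xi\leq\frac{2|W|}X.$$
Add these estimates for $A_1,\dots,A_p$, and take first $X$ and then $T$ large. Some $u=e_\xi1_{[k,k+1)}$ then has the required property. For the second type we use $F^{-1}u$.
\end{proof}

A family may contain both types, and in that case there need not be a vector which escapes from all of its members at once. The following argument takes care of this.

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $A_1,\dots,A_p$ have the form $K_\mu m$ and let $B_1,\dots,B_q$ have the form $K_\mu mF$. We may assume that they all have norm at most $1$ and that $A_1$ is the identity. Let $\vp>0$ and choose an integer $r\geq q/\vp^2$.

Applying Lemma \ref{L:escape} repeatedly, we obtain unit vectors $v_1,\dots,v_r$ and disjoint bounded sets $W_1,\dots,W_r$ such that
$$\|1_{\R\setminus W_i}B_lv_i\|\leq\vp\qquad\textrm{for all }i,l.$$
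Indeed, we choose $v_i$ so that each $B_lv_i$ has norm at most $\vp/2$ on $W_1\cup\dots\cup W_{i-1}$, and we let $W_i$ be a long interval with this union removed.

Next choose a bounded set $W$ with $\|1_{\R\setminus W}A_lv_i\|\leq\vp$ for all $i,l$. By Lemma \ref{L:escape} there is a unit vector $u$ with $\|1_WA_lu\|\leq\vp$ for all $l$. As the sets $W_i$ are disjoint, some $i$ satisfies $\sum_l\|1_{W_i}B_lu\|^2\leq q/r\leq\vp^2$. Put $v=v_i$. For every operator $A$ in the family we now have
$$\big\||A(u+v)|-|A(u-v)|\big\|\leq2\big\|\min(|Au|,|Av|)\big\|\leq4\vp.$$
The estimates for $A_1$ give $|\langle u,v\rangle|\leq2\vp$. Hence
$$d(u+v,u-v)^2=\min_{|\lambda|=1}\|(1-\lambda)u+(1+\lambda)v\|^2\geq4-8\vp.$$
As $\vp>0$ is arbitrary, phase retrieval is not stable.
\end{proof}

\section{Stable phase retrieval for objects with bounded support}\label{S:4}

Wave packets cannot be compactly supported in both time and frequency, so the picture described in the introduction is only approximate. It becomes exact if we leave gaps in time. Let $E=\bigcup_{k\in\Z}[8k,8k+1)$. The functions
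$$\varphi_{k,l}=e_l1_{[8k,8k+1)},\qquad(k,l)\in\Z^2,$$
form an orthonormal basis of $L_2(E)$. Let $\psi$ be the continuous function which is $1$ on $[-1,1]$, is $0$ outside $[-2,2]$, and is affine on the two remaining intervals. Its Fourier transform satisfies $|\hat\psi(\xi)|\leq C(1+\xi^2)^{-1}$.

\begin{lem}\label{L:slide}
Let $(j_l)_{l\in\Z}$ be any integers. The function
$$\mu(\xi)=\sum_{l\in\Z}e^{-16\pi ij_l\xi}\,\hat\psi(\xi-l)$$
is bounded, $K_\mu$ maps $L_2(E)$ into $L_2(E+[-2,2])$, and $1_EK_\mu\varphi_{k,l}=\varphi_{k+j_l,l}$ for all $k,l$.
\end{lem}

\begin{proof}
The partial sums of the series are uniformly bounded and converge pointwise, so the corresponding operators converge strongly. The $n$th term is the multiplier of convolution with $\psi(t-8j_n)e_n(t)$, which gives the claim about supports. If $s\in[8k,8k+1)$ and $t\in[8k',8k'+1)$, then $\psi(t-s-8j_n)$ equals $1$ for $k'=k+j_n$ and equals $0$ otherwise. Hence, on $E$, the $n$th term sends $\varphi_{k,l}$ to $\langle\varphi_{k,l},\varphi_{k,n}\rangle\varphi_{k+j_n,n}$.
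\end{proof}

Let $(n_l)_{l\in\Z}$ be an enumeration of $1,4,4^2,\dots$ and define
\begin{equation}\label{E:masks}
\begin{split}
\mu(\xi)&=\sum_{l\in\Z}\big(e^{-16\pi in_l\xi}+e^{-32\pi in_l\xi}\big)\hat\psi(\xi-l),\\
m&=\sum_{l\in\Z}e_{-l}\big(1_{[8n_l,8n_l+1)}+1_{[16n_l,16n_l+1)}\big).
\end{split}
\end{equation}
Up to reflections, $A=FmK_\mu$ is a cascade of depth two with these masks. Its output is a lacunary series, so we can estimate it by the moment method of \cite{CPT}\cite{FOPT}. Below, $ff^*$ is the rank one operator $x\mapsto\langle x,f\rangle f$ and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

\begin{proof}[Proof of Theorem \ref{T:support}]
Let $f=\sum_lc_l\varphi_{0,l}\in L_2([0,1])$. By Lemma \ref{L:slide} we have that $mK_\mu f=\sum_lc_l(\varphi_{n_l,0}+\varphi_{2n_l,0})$. Thus
$$Af(\xi)=F1_{[0,1]}(\xi)\,p_f(e^{-16\pi i\xi}),\qquad\textrm{where }p_f(z)=\sum_lc_l(z^{n_l}+z^{2n_l}).$$
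The sum of $|F1_{[0,1]}(\xi+n/8)|^2$ over $n\in\Z$ is identically $8$. It follows that $\||Af|^2-|Ag|^2\|_{L_1}$ is the $L_1$ norm of $X=|p_f|^2-|p_g|^2$ on the unit circle with normalized measure.

We may assume that $\langle f,g\rangle\geq0$. Let $u=f+g$, $v=f-g$, and $\Delta=ff^*-gg^*$. As $\langle u,v\rangle$ is real,
\begin{equation}\label{E:HS}
\|\Delta\|_{HS}^2=\tfrac12\big(\|u\|^2\|v\|^2+\langle u,v\rangle^2\big)\in\big[\tfrac12\|u\|^2\|v\|^2,\ \|u\|^2\|v\|^2\big].
\end{equation}
A nonzero integer has at most one representation as $2^a-2^b$. Hence each matrix entry of $\Delta$, including those on the diagonal, occurs at least twice among the Fourier coefficients of $X$. This gives $\|X\|_{L_2}\geq\|u\|\|v\|$.

All $L_p$ norms with $p<\infty$ are equivalent on lacunary series \cite[Chapter V]{Z}. As $X=\re(p_u\overline{p_v})$, we obtain $\|X\|_{L_4}\leq\|p_u\|_{L_8}\|p_v\|_{L_8}\leq C\|u\|\|v\|$. H\"older's inequality gives $\|X\|_{L_2}^3\leq\|X\|_{L_1}\|X\|_{L_4}^2$. Therefore, for an absolute constant $c>0$,
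\begin{equation}\label{E:lift}
\big\||Af|^2-|Ag|^2\big\|_{L_1}\geq c\,\|ff^*-gg^*\|_{HS}\qquad\textrm{for all }f,g\in L_2([0,1]).
\end{equation}
The theorem follows from \eqref{E:HS} and Lemma \ref{L:product}, applied to $A/\|A\|$.
\end{proof}

\section{Factoring operators into masks and convolutions}\label{S:5}

We identify $H=L_2(E)$ with $\ell_2(\Z^2)$ by the basis $(\varphi_{k,l})$. The sets $\{k\}\times\Z$ are {\em columns}, the sets $\Z\times\{l\}$ are {\em rows}, and column $0$ is the {\em axis}. An operator on $H$ is {\em vertical} if it acts on each column as a convolution. The kernel may depend on the column, but the symbols must be uniformly bounded. The vertical operators are precisely the multiplications by elements of $L_\infty(E)$. {\em Horizontal} operators are defined in the same way using rows. In particular, we may shift each row by its own amount, multiply it by a scalar of modulus at most $1$, or delete it.

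In this section, ``boundedly many'' always refers to an absolute constant. An operator on $H$ is {\em short} if it is a product of boundedly many horizontal and vertical operators. Adjoints of short operators are short. Operators on the axis are extended by zero to all of $H$, and $\ell_2(\N)$ denotes the positive part of the axis. We first show that every operator on $H$ is a sum of four short operators, and we then use commutators to convert sums into products.

\begin{lem}\label{L:basic}
The following operators on the axis are short.
\begin{enumerate}
\item The partial isometry induced by an injection $\pi$ from a subset of $\Z$ into $\Z$.
\item A matrix $(a_{ij}b_{ij})_{i,j\in\N}$ such that $\sum_i|a_{ij}|^2\leq1$ for all $j$ and $\sum_j|b_{ij}|^2\leq1$ for all $i$.
\item A direct sum of discrete Fourier matrices $\Phi_q=(q^{-1/2}e^{-2\pi ixy/q})_{0\leq x,y<q}$ of arbitrary sizes, acting on disjoint intervals.
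\end{enumerate}
\end{lem}

\begin{proof}
In each case we begin by restricting to the axis.

(1) Delete the rows outside the domain of $\pi$. Then use row, column, and row shifts to move $(0,l)\mapsto(l,l)\mapsto(l,\pi(l))\mapsto(0,\pi(l))$.

(2) Every sequence $(a_i)\in\ell_2$ occurs as the Fourier coefficients at the frequencies $2^i$ of a function on the circle which is bounded by $C\|(a_i)\|_{\ell_2}$. This classical fact is dual to the equivalence of the $L_1$ and $L_2$ norms on lacunary series. Let $(x_j)$ be the input. Move $(0,j)$ to $(2^j,j)$ for $j\in\N$ and delete the other rows. Convolve column $2^j$ with a kernel whose value at $2^i-j$ is $a_{ij}$ for all $i$. Then convolve row $2^i$ with a kernel whose value at $-2^j$ is $b_{ij}$ for all $j$, and delete the other rows. By the fact above, these kernels may be chosen with uniformly bounded symbols. Only the columns $2^j$ were occupied before the last step, so the value at $(0,2^i)$ is now $\sum_jb_{ij}a_{ij}x_j$. Restrict to the axis and apply (1).

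(3) We use the chirp factorization $\Phi_q=D_qT_qD_q$ of \cite{Bl}, where $D_q=\diag(e^{-i\pi x^2/q})$ and $T_q=(q^{-1/2}e^{i\pi(x-y)^2/q})$. The diagonal factors are horizontal operators. The matrix $T_q$ is a compression of convolution with the kernel $q^{-1/2}e^{i\pi n^2/q}1_{|n|<q}$. Its symbol is bounded by an absolute constant, by van der Corput's estimate for exponential sums \cite[Chapter V]{Z}. Shift the rows of the $b$th interval to the right by $b$ and convolve column $b$ with the appropriate kernel. Then shift the rows back and restrict to the axis. Rows which belong to no interval are deleted.
\end{proof}

\begin{prop}\label{P:axis}
Every bounded operator on the axis is short.
\end{prop}

\begin{proof}
By Lemma \ref{L:basic}(1) it suffices to consider contractions on $\ell_2(\N)$. Let $\mathcal C$ be the set of operators $V^*\Phi^*R\Phi V$ of the following form. The operator $\Phi$ is a direct sum of discrete Fourier matrices over a partition of $\N$ into finite intervals, $R$ is a direct sum of doubly stochastic matrices over the same intervals, and $V$ is a contraction with at most one nonzero entry in each row. Lemma \ref{L:basic}(2) applies to $R$, with $a_{ij}=b_{ij}=R_{ij}^{1/2}$. It also applies to $V$, with $a_{ij}=V_{ij}$ and with $b$ the indicator of the support of $V$. Thus all elements of $\mathcal C$ are short.

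The set $\mathcal C$ is closed under countable convex combinations. Indeed, for weights $\theta_k$ we take the direct sums of the $\Phi_k$ and of the $R_k$, and we stack the operators $\theta_k^{1/2}V_k$. We will show that $\mathcal C$ is norm dense in the unit ball. Successive approximation then writes any contraction $M$ as $\sum_{k\geq1}2^{1-k}M_k$ with $M_k\in\mathcal C$. Hence $M/2\in\mathcal C$, which proves the proposition.

First let $M$ be an $n\times n$ contraction and let $\vp>0$. Let $g,g''$ be independent standard complex Gaussian vectors in $\C^n$. Then $g'=Mg+(1-MM^*)^{1/2}g''$ is also standard, and $\E g'g^*=M$. Choose distinct odd primes $p_{j,s}$ for $1\leq j\leq n$ and $1\leq s\leq r$, let $q$ be their product, and define $G:\Z_q\to\C^n$ by
$$G_j(x)=r^{-1/2}\sum_{s=1}^re^{2\pi ix/p_{j,s}}.$$
If $x$ is uniform on $\Z_q$ then the summands are independent, by the Chinese remainder theorem. They and their squares have mean zero. By the central limit theorem, $G(x)$ converges in distribution to $g$ as $r\to\infty$, and the two vectors have the same second moments. For $r$ large we may therefore couple $x$ with $g$ so that $\E|G(x)-g|^2\leq\vp^2$. We couple a uniform $y\in\Z_q$ with $g'$ in the same way. Gluing these couplings along $(g,g')$ gives
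$$\big\|\E\,G(y)G(x)^*-M\big\|\leq2\vp.$$
Let $R_{\beta\alpha}=q\operatorname{Prob}(x=\alpha,\,y=\beta)$, which is a doubly stochastic matrix. Let $V$ send the $j$th unit vector to $r^{-1/2}\sum_s\delta_{q/p_{j,s}}$. Then $V$ is an isometry with at most one nonzero entry in each row, and the $j$th column of $\Phi_qV$ is $q^{-1/2}\overline{G_j}$. Hence $V^*\Phi_q^*R\Phi_qV=\E\,G(y)G(x)^*$. Taking direct sums, we see that every block diagonal contraction with finite blocks is in the closure of $\mathcal C$.

Now let $M$ be any contraction on $\ell_2(\N)$, and let $P_n$ be the projection onto the first $n$ coordinates. Choose $n_1<n_2<\cdots$ with
$$\|(1-P_{n_{j+1}})MP_{n_j}\|+\|P_{n_j}M(1-P_{n_{j+1}})\|\leq2^{-j}\vp.$$
With respect to the resulting intervals, $M$ is within $\vp$ of its block tridiagonal part $M'$. Group these intervals into consecutive runs of length $r$. There are $r$ offsets with which to do this, and each gives a block diagonal compression. Let $\mathcal E$ be the average of these $r$ compressions. It fixes the main block diagonal of $M'$ and multiplies the other two by $1-1/r$. Hence $\|\mathcal E(M)-M\|\leq2\vp+2/r$. As $\mathcal E(M)$ is an average of block diagonal contractions, $M$ is in the closure of $\mathcal C$.
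\end{proof}

Let $Y$ be the horizontal shear $\varphi_{k,l}\mapsto\varphi_{k+l,l}$.

\begin{cor}\label{C:sum}
There is an absolute constant $n$ such that every bounded operator on $H$ is a sum of four operators of the form $M_0YM_1Y\cdots YM_n$ with $M_0,\dots,M_n$ vertical.
\end{cor}

\begin{proof}
Shift row $l$ to the right by $|l|$. This carries the half plane $\{k\geq0\}$ onto the set $\{(k,l):|l|\leq k\}$. Choose integers $t_k$ for $k\geq0$ such that the intervals $t_k+[-k,k]$ are disjoint. Shift column $k$ by $t_k$ and delete the columns with $k<0$. Next shift the rows in $t_k+[-k,k]$ to the left by $k$, delete all other rows, and restrict to the axis. The result is a short partial isometry $V_+$ whose initial space is the half plane $\{k\geq0\}$ and whose range lies in the axis. In the same way we obtain $V_-$ for $\{k<0\}$. Any bounded operator $X$ on $H$ satisfies
$$X=\sum_{\alpha,\beta\in\{+,-\}}V_\alpha^*(V_\alpha XV_\beta^*)V_\beta,$$
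and each of the four terms is short by Proposition \ref{P:axis}.

Let $M$ be the vertical shear $(k,l)\mapsto(k,l-k)$. Then $\rho=MYM$ is the rotation $(k,l)\mapsto(l,-k)$. Every horizontal operator thus has the form $\rho^3M'\rho$ with $M'$ vertical, and this expression contains four copies of $Y$. As $\rho^4=1$, we may pad all of our products to contain the same number of copies of $Y$.
\end{proof}

We now return to $L_2(\R)$. Call an operator {\em admissible} if it is a product of boundedly many invertible masks and invertible convolution operators. Theorem \ref{T:factor} asserts that every invertible operator is admissible.

Let $\tau$ be translation by $1$, and let $w$ be a unitary Borel function of $\tau^8$ with $w^8=\tau^8$. Then $w$ is a convolution operator which commutes with each $1_{E+j}$. Hence $\sigma=\tau w^{-1}$ is a unitary convolution operator which maps $L_2(E+j)$ onto $L_2(E+j+1)$ and satisfies $\sigma^8=1$. We identify $H^8$ with $L_2(\R)$ by $(x_j)_{j=0}^7\mapsto\sum\sigma^jx_j$, so that operators on $L_2(\R)$ become $8\times8$ matrices over $B(H)$. For $i\neq j$ let $E_{ij}(X)$ be the identity matrix with $X$ added in position $(i,j)$.

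\begin{prop}\label{P:elem}
For every $X\in B(H)$ and all $i\neq j$, the operator $E_{ij}(X)$ is admissible.
\end{prop}

\begin{proof}
Scalar diagonal matrices are masks. Scalar circulant matrices are polynomials in $\sigma$, and so they are convolution operators. These two families generate the full matrix algebra as a Lie algebra. Their invertible members therefore generate the connected group $GL_8(\C)$. In particular, the finitely many permutation matrices and matrices $E_{ij}(1)$ are admissible.

Say that $X$ is {\em good} if $E_{ij}(X)$ is admissible. This does not depend on $i,j$. For distinct $i,j,k$ we have the relations
$$E_{ij}(X)E_{ij}(X')=E_{ij}(X+X')\qquad\textrm{and}\qquad[E_{ij}(X),E_{jk}(X')]=E_{ik}(XX').$$
So sums and products of boundedly many good operators are good. If $M$ is vertical and invertible, then $\diag(M,1,\dots,1)$ is a mask, and it conjugates $E_{01}(1)$ to $E_{01}(M)$. Every vertical operator is a sum of two invertible ones, and hence is good.

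We claim that there is a fixed invertible $Z\in B(H)$ such that $YXZ$ is good whenever $X$ is good. Lemma \ref{L:slide} with $j_l=l$ gives a convolution operator $K_0$ whose entry in position $(0,0)$ is $Y$ and whose entries in positions $(i,0)$ vanish for $i=3,4,5$. Let $K=1+t\sigma K_0$ with $t>0$ small. Let $u$ be column $0$ of $K$, and let $v$ be row $1$ of $K^{-1}$. Then $u_1=tY$, $u_4=0$, and $vu=0$. For $t$ small, $Z=v_1$ is close to $1$ and hence is invertible.

Let $X$ be good, and let $\epsilon_j$ denote column $j$ of the identity matrix. The operator $g=KE_{01}(X)K^{-1}=1+uXv$ is admissible, and $g^{-1}=1-uXv$. We have $g\epsilon_1=\epsilon_1+uXZ$ and $\epsilon_4^*g^{-1}=\epsilon_4^*$. It follows that
$$g':=gE_{14}(1)g^{-1}E_{14}(-1)=1+uXZ\epsilon_4^*.$$
Using $u_4=0$ once more,
$$E_{51}(1)g'E_{51}(-1)(g')^{-1}=E_{54}(u_1XZ)=E_{54}(tYXZ).$$
The scalar $t^{-1}$ is good, so the claim is proven.

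Applying the claim $n$ times shows that $M_0YM_1\cdots YM_nZ^n$ is good for all vertical $M_0,\dots,M_n$. By Corollary \ref{C:sum}, $XZ^n$ is good for every $X\in B(H)$. As $Z$ is invertible, every element of $B(H)$ is good.
\end{proof}

The remaining step is a standard argument with elementary matrices. We use the theorem of Brown and Pearcy \cite{BP} that every invertible operator on a separable infinite dimensional Hilbert space is a product of at most three multiplicative commutators of invertible operators.

\begin{proof}[Proof of Theorem \ref{T:factor}]
For $J\subseteq\{0,\dots,7\}$ let $H_J$ be the sum of the corresponding copies of $H$. Suppose that $J$ and $J^c$ are both nonempty. By Proposition \ref{P:elem}, the unipotent block triangular operators on $H_J\oplus H_{J^c}$ are admissible. Identify $H_{J^c}$ with $H_J$. For invertible $b$,
$$\begin{pmatrix}0&b\\-b^{-1}&0\end{pmatrix}=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b^{-1}&1\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}.$$
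Multiplying by the same matrix with $b=-1$ shows that $\diag(b,b^{-1})$ is admissible. Hence so is
$$\diag(bcb^{-1}c^{-1},1)=\diag(b,b^{-1})\diag(c,c^{-1})\diag((cb)^{-1},cb).$$
By \cite{BP}, every invertible operator on $H_J$, extended by the identity on $H_{J^c}$, is admissible.

Let $T$ be invertible. Choose orthonormal sequences $(x_i)$ in $H_{\{0\}}$ and $(y_j)$ in $H_{\{7\}}$ with $\langle Tx_i,y_j\rangle=0$ for all $i,j$. This can be done inductively, as each new vector has to satisfy only finitely many linear conditions. There is a unitary $a$, the product of a unitary on $H_{\{0,1\}}$ and a unitary on $H_{\{6,7\}}$, with
$$aH_{\{0\}}=\overline{\operatorname{span}}(x_i)\qquad\textrm{and}\qquad aH_{\{7\}}=\overline{\operatorname{span}}(y_{2j}).$$
Then $a$ is admissible. Let $T'=a^{-1}Ta$. The closed subspace $T'H_{\{0\}}$ lies in $H_{\{0,\dots,6\}}$. It has infinite codimension there, since it is orthogonal to the vectors $a^{-1}y_{2j+1}\in H_{\{6\}}$. So there is an invertible $b$ on $H_{\{0,\dots,6\}}$, extended by the identity, such that $bT'$ is the identity on $H_{\{0\}}$. Thus $bT'$ is block triangular with respect to $H_{\{0\}}\oplus H_{\{1,\dots,7\}}$. It is the product of a unipotent block triangular operator and an invertible operator on $H_{\{1,\dots,7\}}$. All of these factors are admissible, and hence so is $T$.
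\end{proof}

\begin{proof}[Proof of Corollary \ref{C:three}]
Split $L_2(\R)$ into three infinite dimensional orthogonal summands, and let $P_i$ be the projection which omits the $i$th one. Choose a unitary $U_i$ which maps the range of $P_i$ onto $L_2([0,1])$. Let $A$ be the operator from Section \ref{S:4}. By Theorem \ref{T:factor}, the operators $A_i=A1_{[0,1]}U_i=AU_iP_i$ are cascades up to reflection. Let $\Delta=ff^*-gg^*$. Each of the nine blocks of $\Delta$ appears in some $P_i\Delta P_i$. Hence \eqref{E:lift} gives
$$\sum_{i=1}^3\big\||A_if|^2-|A_ig|^2\big\|_{L_1}\geq c\sum_{i=1}^3\|P_i\Delta P_i\|_{HS}\geq c\|\Delta\|_{HS}.$$
Stability follows from \eqref{E:HS} and Lemma \ref{L:product}.

Now suppose that one cascade does stable phase retrieval on $L_2(\R)$. Taking $g=0$ shows that it is bounded below. Its first mask is then bounded below, and a mask which is bounded below is invertible. Continuing in this way, all of its masks are invertible. So the cascade is onto, and its range contains two linearly independent functions with the same modulus. This is a contradiction.
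\end{proof}

The last argument also shows that an isometry which is not onto is never a cascade, so the invertibility hypothesis in Theorem \ref{T:factor} cannot simply be removed. We do not know whether every unitary operator on $L_2(\R)$ is a cascade of unimodular masks.

\end{document}
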